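\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[The Nash map and the resolution graph]{The space of arcs of a normal surface singularity determines its resolution graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a normal complex surface singularity, the Nash map is known to be a bijection from the set of irreducible components of the space of arcs to the set of exceptional curves of the minimal resolution. We prove that the Zariski topology of the space of arcs also determines the intersection matrix of these curves, their genera and their singularities. Hence it determines the topological type of the germ. No hypothesis is made on the resolution. We show by examples that the analytic type is not determined.
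\end{abstract}

\maketitle

\section{Introduction}

Consider a singular germ $(\cS,0)$ of normal complex surface, its minimal resolution $Y\to\cS$, and the reduced exceptional divisor $E=\bigcup_{i\in I}E_i$. The curves $E_i$ may be singular and may meet in an arbitrary way. The formal arcs on $\cS$ through $0$ form a scheme $(\cS,0)_\infty$. Let $V_i$ be the closure of the set of arcs which have a lift to $Y$ centred on $E_i$. The sets $V_i$ are irreducible and cover $(\cS,0)_\infty$. So every irreducible component is some $V_i$, and the \textit{Nash map} sends it to $E_i$. Nash \cite{N} asked whether this map is bijective. The following is known:

$\bullet$ Pl\'enat and Popescu-Pampu \cite{PP} proved bijectivity under a condition on the intersection matrix, satisfied for instance when $E\cdot E_i<0$ for all $i$;

$\bullet$ Fern\'andez de Bobadilla \cite{F} proved that the answer depends only on the topological type of the germ;

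$\bullet$ Fern\'andez de Bobadilla and Pe Pereira \cite{FP} proved bijectivity for all complex surfaces; de Fernex and Docampo \cite{FD} gave an algebraic proof and extended it to terminal valuations in all dimensions;

$\bullet$ for rational double points, Mourtada \cite{M} obtained a similar bijection for jets of large order, and Koreeda \cite{K} recovered the dual graphs of $\A_n$ and $\mathbf{D}_4$ from the intersections of the components of these jet schemes.

Bijectivity says that the topological space $(\cS,0)_\infty$ determines the \textit{set of vertices} of the dual graph. Here we prove (Theorem \ref{main}) that it determines the whole graph, with all its weights:

\medskip
\textit{Let $h:(\cS,0)_\infty\to(\cS',0)_\infty$ be a homeomorphism for the Zariski topologies. The bijection $E_i\mapsto E_i'$ which it induces through the Nash maps preserves all the numbers $E_i\cdot E_j$, the genera, and the equisingularity types of the singular points of $E$. In particular the germs $(\cS,0)$ and $(\cS',0)$ are homeomorphic.}
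\medskip

The map $h$ is not assumed to be algebraic, nor to respect truncations or reparametrizations. We even recover the normalized curves with their marked points, up to an automorphism of $\C$. The strongest conceivable statement, that the germ itself is determined up to such an automorphism, is false (Proposition \ref{analytic}).

The proof reconstructs the space of arcs on $Y$ centred on $E$. The main difficulty comes from the $(-2)$-curves, near which the sets $V_i$ have intersections in codimension one which do not exist on $Y$. Wedges were introduced in this subject by Lejeune-Jalabert \cite{L}, and we rely on Reguera's curve selection lemma. The comparisons of canonical divisors in Sections \ref{wedges} and \ref{rdp}, and the use of derivations of residue fields, elaborate on ideas of \cite{FP, FD}. The use of pencils to algebraize a homeomorphism comes from Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS}; see Castle and O'Gorman \cite{CO} for quasi-projective varieties.

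\section{An inequality for wedges}\label{wedges}

By \cite{A} we may take $\cS$ affine algebraic and smooth outside $0$. We write $\cA$ for $(\cS,0)_\infty$. Closed subsets carry their reduced structures. A \textit{$(-2)$-curve} is a component $E_k\simeq\PP^1$ with $E_k^2=-2$. One has $K_Y\cdot E_i\geq0$, with equality exactly for those curves. Contracting them gives a surface $\bar Y$ with rational double points.

A non-constant arc $\alpha\in\cA$ has a unique lift $\tilde\alpha\in Y_\infty$, with the same residue field. Let $d_n(\alpha)$ be the transcendence degree over $\C$ of the jet $\tilde\alpha \bmod t^n$. The non-decreasing sequence $2n-d_n(\alpha)$ has a limit $c(\alpha)\in[1,\infty]$, the codimension of $\tilde\alpha$ in $Y_\infty$. For the constant arc we put $c=\infty$. The generic point $\eta_i$ of $V_i$ has $c=1$.

A \textit{wedge} is a $K[[s]]$-point of $\cA$, where $K\supset\C$ is a field. We see it as a map $w:\Spec K[[s,t]]\to\cS$. The images in $\cA$ of the closed and generic points of $\Spec K[[s]]$ are its \textit{special} and \textit{generic} arcs. Points with $c<\infty$ are stable in Reguera's sense \cite[Proposition 4.1]{R2}, so her curve selection lemma \cite[Corollary 4.8]{R1} gives:

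\medskip
\textit{If $c(\alpha)<\infty$ and $\alpha$ is a strict specialization of $\beta$, there is a wedge with special arc $\alpha$ whose generic arc lies in $\overline{\{\beta\}}$ and differs from $\alpha$.}
\medskip

Let $w$ be a wedge with non-constant special arc. Blowing up closed points of $\Spec K[[s,t]]$, we get a regular surface $\Sigma$ on which $w$ lifts to $\varphi:\Sigma\to Y$. Write $\mathrm{div}(s)=F_0+F$ on $\Sigma$, where $F$ is the exceptional part, and put $\kappa(w)=\varphi^*K_Y\cdot F\geq 0$. If $\kappa(w)=0$, then $w$ lifts to $\bar Y$.

\begin{proposition}\label{ineq}
Let $w$ be a wedge with special arc $\alpha$ and generic arc $\beta\neq\alpha$. If $c(\alpha)<\infty$, then $c(\beta)+\kappa(w)<c(\alpha)$.
\end{proposition}

\textit{Proof:} The sections of $\varphi^*T_Y$ over the punctured spectrum form a reflexive, hence free, $K[[s,t]]$-module $\Lambda$ of rank two. A generator of $\det\Lambda$ is a rational section of $\varphi^*(-K_Y)$ with exceptional divisor $R$, and $R\cdot F_0=-R\cdot F=\kappa(w)$. So the lattices $\Lambda/s\Lambda$ and $\tilde\alpha^*T_Y$ of $\tilde\alpha^*T_Y\otimes K((t))$ satisfy
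$$\det(\Lambda/s\Lambda)=t^{\kappa(w)}\det\tilde\alpha^*T_Y.$$

Each $\C$-derivation $\theta$ of $K[[s,t]]$ gives an element $\theta\varphi\in\Lambda$. Let the derivations $\delta\in\mathrm{Der}_\C K$ act on coefficients. The vectors $\delta\tilde\alpha$ span a subspace of dimension $d_n(\alpha)$ in $\tilde\alpha^*T_Y/t^n$. By the equality above and Nakayama's lemma, for large $n$ the $K[[s]]$-module
$$N_n=\Lambda\Big/\Big(t^n\Lambda+\sum\nolimits_\delta K[[s]]\,\delta\varphi\Big)$$
is generated by $c(\alpha)-\kappa(w)$ elements. As $\partial_s$ and the $\delta$ are derivations of $K((s))$, the rank of $N_n/K[[s]]\partial_s\varphi$ is at least $2n-d_n(\beta)$. Hence $c(\beta)\leq c(\alpha)-\kappa(w)$.

Suppose that equality holds. For large $n$, the module $N_n$ is then free and $\partial_s\varphi$ vanishes in it. So some derivation $\theta=\partial_s-\sum a_j(s)\delta_j$ kills the coefficients of $1,t,\dots,t^{n-1}$ in $f\circ w$, for all $f\in\cO(\cS)$. Since $\theta(s)=1$, a non-zero element of $K[[s]]$ killed by $\theta$ is not divisible by $s$. Thus a polynomial in those coefficients which vanishes at $\alpha$ vanishes at $\beta$. As $n$ is arbitrary, $\alpha=\beta$, a contradiction. \hfill$\Box$
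\medskip

The \textit{height} of a point is the supremum of the lengths of the chains of its generizations. It is a topological notion.

\begin{corollary}\label{height}
The height of $\alpha\in\cA$ is $c(\alpha)-1$. If $\alpha$ is a specialization of $\beta$ and their heights are finite and differ by one, then they are the special and generic arcs of a wedge, and every such wedge lifts to $\bar Y$.
\end{corollary}

\textit{Proof:} Chains in $Y_\infty$ show that the height is at least $c(\alpha)-1$. Let $c(\alpha)<\infty$ and let $\beta$ be a strict generization of $\alpha$. The curve selection lemma gives a wedge with generic arc $\beta_1\in\overline{\{\beta\}}$, and $c(\beta_1)<c(\alpha)$. By induction on $c(\alpha)$, we have $c(\beta)\leq c(\beta_1)$, with equality only if $\beta=\beta_1$. Together with Proposition \ref{ineq}, this gives all the assertions. \hfill$\Box$
\medskip

In particular each $\eta_i$ has height zero, which recovers the theorem of \cite{FP}.

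We call \textit{tower} the projective limit of an infinite sequence of affine space bundles over a smooth irreducible complex variety. Its rational functions, prime divisors and quasi-compact open sets come from a finite level. As $\C$ is uncountable, every non-empty locally closed subset contains a $\C$-point. Normality gives:

\medskip
(H) \textit{Let $Z$ be affine over $B$. A rational map from a tower to $Z$ is a morphism if it is defined in codimension one and induces a morphism to $B$.}
\medskip

Let $C_i$ be the normalization of $E_i$, and consider the tower
$$P_i=C_i\times_YY_\infty,\qquad \pi_i:P_i\to C_i,\qquad\rho_i:P_i\to V_i.$$
The map $\rho_i$ preserves heights. Its only infinite fibre is the preimage $M_i$ of the constant arc, which consists of arcs contained in $E$. Moreover $\rho_i$ is an isomorphism over a non-empty open set. Indeed, $Y$ is the blow-up of an ideal $(g,f_1,\dots,f_r)$, with $g$ of minimal order $n$ along $E_i$, and the series $f_j/g$ have regular coefficients where the $n$-th coefficient of $g$ is invertible.

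A \textit{sheet} of $V_i$ is a normalized discrete valuation of its function field whose centre on $V_i$ has height one in $\cA$. By Corollary \ref{height}, every such point of $V_i$ is the centre of a sheet. Completing the valuation ring of a sheet gives a wedge, which lifts to $\bar Y$. The sheet is \textit{principal} if this wedge lifts to $Y$. The principal sheets are exactly the prime divisors of $P_i$.

Two kinds of points of height one will be important: the image $W(p)$ of the generic arc of $Y$ through a point $p\in E$, and the image $W(E_i)$ of the generic arc having contact of order two with $E_i$.

\section{Construction of morphisms from homeomorphisms}\label{morphisms}

Let $h:\cA\to\cA'$ be a homeomorphism. Primes refer to the second singularity, and we choose the indices so that $h(V_i)=V_i'$.

The \textit{geometry} of a field extension $L/\C$ is the set of relative algebraic closures of the subfields $\C(f)$, $f\in L\setminus\C$, with the relation of algebraic dependence. We use the following theorem of Gismatullin \cite[Theorem 4.2]{Gi}, which extends work of Evans and Hrushovski \cite{EH}:

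\medskip
\textit{If $L/\C$ and $L'/\C$ have transcendence degree at least $5$, every isomorphism of their geometries is induced by a field isomorphism $L\to L'$ which maps $\C$ onto $\C$.}

\begin{proposition}\label{alg}
After conjugating $\cS'$ by an automorphism of $\C$, one can identify over $\C$ the function fields of $V_i$ and $V_i'$, for all $i$, so that the following holds. If $Q$ is a tower and $\rho':Q\to V_i'$ is a morphism which is an isomorphism over a non-empty open set, then $h^{-1}\rho'$ is a morphism $Q\to V_i$ inducing this identification. The symmetric statement holds too.
\end{proposition}

\textit{Proof:} Choose a quasi-compact open set $U\neq\emptyset$ of $V_i$ such that $U$ and $U'=h(U)$ are towers. Let $L,L'$ be their function fields. Call a prime divisor \textit{$f$-vertical} if $f$ is constant on it, the value $\infty$ being allowed.

\textit{Step 1: $h$ respects pencils.} A non-constant $f\in L$ factors through a rational map to a curve with irreducible general fibres. Therefore, if $\mathcal F$ is any infinite set of $f$-vertical divisors, a prime divisor $H$ is $f$-vertical if and only if its intersections with the other members of $\mathcal F$ do not form a dense subset of $H$.

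Uncountably many $f$-vertical divisors are pairwise disjoint on a fixed open set. Uncountably many of their images come from one level of $U'$, and they are pairwise disjoint on a quasi-projective open subset $X$ of that level. We claim that infinitely many are vertical for one non-constant $f'\in L'$ (compare \cite{BPS}). Some of them form a dense subset of a positive-dimensional irreducible subvariety $T$ of a Chow variety. Two general members of $T$ are disjoint in $X$. Take a curve in $T$ through two general points. Exactly one of its members passes through a general point of $X$, since otherwise a general member would meet infinitely many others. This defines a rational map from $X$ to a curve, which contracts the general member of $T$. The claim follows. By the previous paragraph, $h$ maps the set of $f$-vertical divisors onto the set of $f'$-vertical ones.

\textit{Step 2: $h$ is algebraic on $U$.} By generic smoothness, $f_1,\dots,f_r$ are algebraically independent if and only if every non-empty open set meets a component of codimension $r$ of some $H_1\cap\dots\cap H_r$, with $H_j$ being $f_j$-vertical. So $f\mapsto f'$ is an isomorphism of geometries. It comes from a field isomorphism $\theta:L\to L'$. The functions for which $H$ is not vertical are the units of $\cO_{U,H}$ with non-constant residue, and they generate this ring. Thus $\theta(\cO_{U,H})=\cO_{U',h(H)}$ for all $H$. So $h|_U$ is an isomorphism of schemes, semilinear for $\sigma_i=\theta|_\C$. We identify $L$ with $L'$.

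\textit{Step 3: extension to $Q$.} Shrink $U$ so that $U'$ is open in $Q$ and is its own preimage. Let $y\in Q\setminus U'$ be a $\C$-point and let $x=h^{-1}\rho'(y)$. If $r\in L$ has both a zero and a pole through $y$, then $y$ is in the closure of $\{r=c\}\cap U'$ for general $c\in\C$. Hence $x$ is in the closure of $\{r=c\}\cap U$.

Let $0\neq f\in\cO(V_i)$. Choose a prime divisor $H\ni y$ which meets $U'$ and does not appear in $\mathrm{div}(f)$. Choose $0\neq G\in\cO(V_i)$ vanishing on $V_i\setminus U$ and on $H\cap U$. If $f$ had a pole through $y$, we could take $r=f^nG$ with $n$ large, contradicting $G(x)=0$. So $f$ is regular at $y$. If $f(y)=0$, we take $r=f^n/G$ and get $f(x)^n=cG(x)=0$. We thus obtain a morphism $Q\to V_i$ which agrees with $h^{-1}\rho'$ on $\C$-points, hence on all points.

\textit{Step 4: the $\sigma_i$ coincide.} If $p'\in E_i'\cap E_j'$, the affine space of arcs of $Y'$ through $p'$ lies in $P_i'$ and in $P_j'$. Take a function on $\cA$ which is not constant on the image of this space. Its two pull-backs satisfy $f_2(y)=\sigma_j\sigma_i^{-1}(f_1(y))$. On a line on which $f_1$ is not constant, they agree wherever $f_1\in\mathbf Q$, hence everywhere. So $\sigma_i=\sigma_j$, and we conclude because $E'$ is connected. \hfill$\Box$
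\medskip

From now on we make these identifications, and we identify $\cA$ with $\cA'$ as topological spaces. \textit{Every prime divisor of $P_i'$ is then a sheet of $V_i$, with the same centre}, and symmetrically. For $p'\in E'$, the morphism to $\cA$ from the space of arcs of $Y'$ through $p'$ is determined by its effect on points. So it does not depend on the branch of $E'$ at $p'$ used to define it.

\section{Criteria for lifting wedges at rational double points}\label{rdp}

Let $\Delta$ be a connected component of the union of the $(-2)$-curves and let $o\in\bar Y$ be its image. Fix a $2$-form $\omega$ without zeros or poles near $\Delta$. A \textit{node} is a singular point of $\Delta$. The \textit{valence} of $E_k\subset\Delta$ is the number of nodes on it. An \textit{arm} is a chain $E_1,\dots,E_m$ in $\Delta$, with $m\geq2$, in which $E_1$ has valence one, $E_m$ has valence one or three, and the other curves have valence two.

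We use two kinds of models $(Z,p)$, with functions $x,y,\zeta\in\cO_{Z,p}$ such that $xy=\zeta^m$:

$\bullet$ $Z=Y$, $m=1$, and $x,y$ are coordinates at $p\in\Delta$, in which $\Delta$ is $\{x=0\}$ or $\{xy=0\}$;

$\bullet$ $Z$ is obtained by contracting the curves $E_1,\dots,E_{m-1}$ of an arm to a point $p$, and $x,y,\zeta$ are toric coordinates of this $\A_{m-1}$ singularity, such that $x$ has order $j$ and $\zeta$ has order $1$ along $E_j$, for $1\leq j\leq m$. They can be taken in $\cO_{Z,p}$ because the singularity is rational.

In both cases $\omega=\varepsilon\,\zeta\,d\log y\wedge d\log\zeta$, where $\varepsilon$ is a unit at $p$.

Let $K\supset\C$ be algebraically closed. In the first model we allow $p$ to be a $K$-point. For $0\neq g\in\mathrm{Frac}\,K[[s,t]]$, let $\deg g$ be the order in $t$ of its leading coefficient with respect to $s$.

\begin{lemma}\label{disc}
Let $w:\Spec K[[s,t]]\to\bar Y$ be dominant and send the closed point to $o$. Suppose that the rank two valuation $(\ord_s,\deg)$ has centre $p$ on $Z_K$.

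\textup{(a)} If $p$ is not a node, then $\deg x\geq0$, and $w$ lifts to $Z$ if $\deg x\leq m$.

\textup{(b)} If $p$ is a node and $(\deg x,\deg y)=(1,0)$, then $w$ lifts to $Y$.
\end{lemma}

\textit{Proof:} By Weierstrass preparation, each $g$ is the product of a unit, a power of $s$ and $\prod(t-a)^{n_a}$, where the \textit{points} $a$ are Puiseux series in $s$ of positive order. Then $\deg g=\sum n_a$. A \textit{disc} is a set $D=\{\ord_s(t-a)\geq r\}$, with $r\in\mathbf Q_{>0}$. Substituting $t=a+s^rT$, we write
$$g=s^{v_D(g)}\,\bar g(T)+\text{terms of higher order in }s.$$
The degree of $\bar g\in K(T)$ at infinity is $\deg_Dg:=\sum_{a\in D}n_a$.

Call $D$ \textit{bad} if the centre of $v_D$ on $Z_K$ is a curve. After extracting a root of $s$, the rational map to $Z$ is resolved by a tree of projective lines. These are indexed by discs, and each is attached at $T=\infty$ to a larger one or to the axis $s=0$. The bad discs correspond to the lines which are not contracted. So they are finite in number, and $w$ lifts if there is none. The points and discs contained in no bad disc have centre $p$; in particular $x,y,\zeta$ have no poles at such points. On a maximal bad disc, $T=\infty$ is mapped to $p$.

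Let $D$ be a maximal bad disc with centre $\{x=0\}$. We claim that
\begin{equation}\label{slope}
\deg_Dy\leq-1,\qquad\deg_D\zeta\geq1.
\end{equation}
We have $v_D(y)=0$ and $\bar y(\infty)=0$, which gives the first inequality. Write $w^*\omega=J\,ds\wedge dt$. Then $J\in K[[s,t]]$, as $w$ lifts to $Y$ in codimension one, so $\bar J$ is a polynomial. The formula for $\omega$ gives $\bar J=\pm v_D(\zeta)\,\bar\varepsilon\,\bar\zeta\,\bar y'/\bar y$, with $v_D(\zeta)>0$. This has degree $\deg_D\zeta-1$, which proves the claim.

In case (a), every maximal bad disc has $\deg_Dx=m\deg_D\zeta-\deg_Dy\geq m+1$, and the remaining points contribute non-negatively to $\deg x$. In case (b), we have $\deg\zeta=1$, and (\ref{slope}) holds up to exchanging $x$ and $y$. So a maximal bad disc $D$ would contain all the zeros and poles of $x$ and $y$. This would give $(\deg_Dx,\deg_Dy)=(1,0)$, contrary to (\ref{slope}). \hfill$\Box$

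\begin{lemma}\label{node}
Let $p$ be a node and let $K$ be the residue field of $W(p)$. Let $w:\Spec K[[s,t]]\to\bar Y$ restrict on $s=0$ to the arc $W(p)$. If the arc $w(s,0)$ is non-constant and defined over $\C$, then $w$ lifts to $Y$.
\end{lemma}

\textit{Proof:} Here $K=\C(x_n,y_n;\,n\geq1)$, and the special arc is $(\sum x_nt^n,\sum y_nt^n)$. Suppose that $w$ does not lift, and use the previous proof over $\bar K$. Call \textit{clusters} the maximal bad discs and the zeros of $xy$ outside them. Their contributions to $(\deg x,\deg y)$ add up to $(1,1)$. By (\ref{slope}), there are exactly two clusters, contributing $(j+1,-j)$ and $(-j,j+1)$ with $j\geq1$. Let $D=\{\ord_s(t-a)\geq r\}$ be the smallest disc containing both. Then $v_D(x)=v_D(y)=r$.

For $\delta\in\mathrm{Der}_\C K$, put $J_\delta=\omega(\delta\varphi,\partial_t\varphi)\in K[[s,t]]$. By hypothesis $J_\delta$ is divisible by $t$. Restricting to $s=0$, we see that $J_\delta/t$ is a unit if $\delta(x_1/y_1)\neq0$. Replacing $\delta$ by $\delta+\delta(a)\partial_t$, which kills $s$ and $T$, does not change $J_\delta$. So $v_D(J_\delta)\geq r$. Hence $v_D(t)\geq r$, and we may take $a=0$. The initial forms then lie in $K(T)$:
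$$\bar x=x_1(T-a_1)^{j+1}(T-a_2)^{-j},\qquad\bar y=y_1(T-a_1)^{-j}(T-a_2)^{j+1},$$
with $a_1\neq a_2$ in $K$. Choose $\lambda,\mu\in\bar K$ with $x_1=\lambda^{j+1}\mu^{-j}$ and $y_1=\lambda^{-j}\mu^{j+1}$. As $\lambda^{2j+1}=x_1^{j+1}y_1^j$ and $\mu^{2j+1}=x_1^jy_1^{j+1}$, neither $\lambda$ nor $\mu$ lies in $K$.

Put $A=\lambda(T-a_1)$ and $B=\mu(T-a_2)$. Then $d\bar x\wedge d\bar y=(2j+1)\,dA\wedge dB$. So the coefficient of $s^r$ in $J_\delta$ is a non-zero multiple of $\mu\,\delta A-\lambda\,\delta B$. It vanishes at $T=0$, hence
$$\mu\,\delta(\lambda a_1)=\lambda\,\delta(\mu a_2)\quad\text{for all }\delta.$$
If $a_1a_2=0$, this shows that $\lambda a_1,\mu a_2\in\C$. If $a_1a_2\neq0$, the point $t=0$ is in no bad disc. Then $\bar x(0),\bar y(0)$ are the leading coefficients of $x,y$ along $w(s,0)$, so they lie in $\C$, and again $\lambda a_1,\mu a_2\in\C$. Since $a_1$ or $a_2$ is non-zero, $\lambda$ or $\mu$ lies in $K$, a contradiction. \hfill$\Box$
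\medskip

We call \textit{special} the points $W(E_k)$, where $E_k$ is a $(-2)$-curve, and $W(p)$, where $p$ is a node. Along an arm we write $W_{2j}=W(E_j)$ and $W_{2j+1}=W(E_j\cap E_{j+1})$. For a curve $E_k$ of the arm, $\xi$ and $\chi$ denote the leading coefficients of $x$ and $\zeta$ along the arc $\eta_k$.

\begin{lemma}\label{sheets}
Let $E_k\subset\Delta$.

\textup{(a)} A sheet of any $V_i$ whose centre is not special is principal.

\textup{(b)} The point $W(E_k)$ lies on $V_i$ whenever $E_i$ meets $E_k$.

\textup{(c)} If $\Delta=E_k$, all the sheets of $V_k$ are principal.

\textup{(d)} Let $\nu$ be a sheet of $V_k$. Take local coordinates $z,u$ near its centre on $E_k$, with $E_k=\{u=0\}$, and with $\Delta=\{zu=0\}$ if this centre is a node. Write $z=z_0+\cdots$ and $u=u_1t+\cdots$ along $\eta_k$. If the centre is not a node, then $\nu(u_1)\geq0$, and $\nu$ is principal if $\nu(u_1)\leq1$. If it is a node, then $\nu(z_0)+\nu(u_1)\geq1$, and $\nu$ is principal if $(\nu(z_0),\nu(u_1))=(1,0)$.

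\textup{(e)} Consider an arm and let $2\leq k\leq m$. Then $W_k\in V_k$. If $W_k\in V_j$ with $E_j\subset\Delta$, then $E_j$ is one of $E_1,\dots,E_k$. Every sheet of $V_k$ centred at $W_k$ satisfies $\nu(\xi)=0<\nu(\chi)$. If $k<m$, one of them is the divisor $\{\chi=0\}$ of a tower $Q_k\to V_k$ which is an isomorphism over a non-empty open set.
\end{lemma}

\textit{Proof:} (a) The lift of a non-special point of height one has contact of order at most one with each $\Delta$. Apply Lemma \ref{disc}(a) with $m=1$.

(b) Contracting $E_k$ gives a singularity $\C^2/\pm1$, and $W(E_k)$ is the image of the generic arc through the origin of $\C^2$. Translate this arc along a branch of the preimage of $E_i$.

(d) Apply Lemma \ref{disc} to the wedge of $\nu$, with $s$ and $t$ exchanged. The inequality at a node holds because $J(s,0)\in K[[s]]$ is a unit times $u_1\partial_sz_0$.

(e) Along $W_k$, the functions $x,\zeta$ have orders $k,2$. By Lemma \ref{disc}(a), the wedge of a sheet of $V_j$ centred at $W_k$ lifts to $Z$. So $E_j$ belongs to the arm, and $\zeta=t\ell$ in $K[[s,t]]$, where $t\nmid\ell$ and $\ell(0,t)$ has order one. As $x$ divides $\zeta^m$, it is a unit times $t^j\ell^{k-j}$. This gives $j\leq k$ and the assertion on $\nu$. Conversely, consider the arcs $x=t^k(\xi+\cdots)$, $\zeta=t(\chi+\cdots)$, $y=\zeta^m/x$, with $\xi\neq0$ and arbitrary other coefficients. For $k<m$ they form the tower $Q_k$. For $k=m$, putting $\chi=s$ gives a wedge which shows that $W_m\in V_m$.

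(c) Write the singularity $o$ as $xy=\zeta^2$. On the wedge of a sheet centred at $W(E_k)$, the same argument shows that each of $x,y,\zeta$ is a unit times $t\ell$. So the wedge lifts to the blow-up of $o$. \hfill$\Box$

\section{Recognition of the principal sheets}\label{recognition}

A \textit{crossing} is a point at which $E$ has at least two local branches. A point of height one of $\cA$ is \textit{multiple} if it lies on two of the $V_i$, or if it is the centre of two principal sheets.

\begin{proposition}\label{same}
For each $i$, the towers $P_i$ and $P_i'$ have the same prime divisors, and the fibres over crossings correspond to each other. Either both $E_i$ and $E_i'$ are $(-2)$-curves, or the birational map $P_i\dashrightarrow P_i'$ is an isomorphism.
\end{proposition}

\textit{Proof:} \textit{Step 1: if $E_i$ is not a $(-2)$-curve, then $\pi_i:P_i'\dashrightarrow C_i$ is a morphism.} Otherwise some point $y\in P_i'$ of height two lies, for infinitely many $q\in C_i$, on a prime divisor $H_q$ mapped to $q$. The wedge of the sheet $H_q$ lifts to $\bar Y$, so the lift to $\bar Y$ of its special arc is centred at the image of $q$. By Corollary \ref{height}, the same is true of the arc $\rho_i'(y)$. This is absurd, because $C_i\to\bar Y$ is finite.

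\medskip
In Steps 2 to 4 we suppose that $E$ is reducible.

\textit{Step 2: the open parts.} By Lemma \ref{sheets}(a),(b), the multiple points are the $W(p)$, for the crossings $p$, and the $W(E_k)$, for the $(-2)$-curves $E_k$. A point lying on a single $V_i$ is special for neither singularity, so the principal sheets centred at it are the same for both. Hence the multiple points are the same for both.

Let $P_i^\circ\subset P_i$ be the complement of the divisors with multiple centre. It lies over the affine curve $C_i^\circ$ obtained by removing the points over crossings, and it is affine. By Lemma \ref{sheets}(a), $P_i^\circ$ and $P_i'^\circ$ have the same prime divisors, so $P_i^\circ=P_i'^\circ$. The map $P_i^\circ\to\cA$ has finite fibres if and only if $E_i$ is a $(-2)$-curve. Therefore the $(-2)$-curves correspond to each other.

\textit{Step 3: the $(-2)$-curves.} Let $E_k$ be one of them and let $B\subset P_k$ be the divisor with centre $W(E_k)$. Its degree in $\mathrm{Pic}\,P_k=\mathbf Z$ is $-2$, whereas the fibres have degree $1$. We show that $P_k$ and $P_k'$ have the same divisors, that $B=B'$, and that the fibres over nodes correspond.

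The curve $E_k$ has positive valence if and only if $V_k$ shares a point of height one with some $V_l$, where $E_l$ is another $(-2)$-curve. For valence zero, Lemma \ref{sheets}(c) and the degrees give the result. For positive valence, the special points of $V_k$ are exactly these shared points. As in Step 2, the complement $U_k\subset P_k$ of $B$ and of the fibres over the nodes is equal to $U_k'$. The valence is the rank of $\cO(U_k)^*/\C^*$, so it is preserved. Below we write units up to constant factors.

\textit{Valence one.} Let $B_1$ be the fibre over the node. The units are generated by a function $\xi$ with divisor $B+2B_1$, so $\xi=\xi'^{\pm1}$. In the notation of Lemma \ref{sheets}(d), $\xi$ is $z_0^2u_1$ near the node and $u_1$ elsewhere, up to local units. By that lemma, $\nu(\xi)\geq0$ for all sheets, so $\xi=\xi'$. Moreover $\nu(\xi)\geq2$ if $\nu$ is centred at the node, with equality only for $B_1$. As $\xi$ has order one along $B'$, the lemma gives $B'=B$. As $\xi$ has order two along $B_1'$, we get $B_1'=B_1$ provided that $B_1'$ is centred at the node.

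Suppose that it is not. An affine coordinate $z$ on $E_k$ minus the node is then regular on $P_k'$. So it is constant on the space of arcs $(E_k')_\infty\subset P_k'$, which has only constant functions (see (\ref{sections}) below). But $B=B'$ implies $\pi_k^{-1}(C_k^\circ)=\pi_k'^{-1}(C_k'^\circ)$. The infinite fibre of the map from this scheme to $\cA$ is $(C_k^\circ)_\infty=(C_k'^\circ)_\infty$, on which $z$ is not constant. This is a contradiction.

\textit{Valence two.} We use induction along an arm, starting from $E_1$. Suppose that $E_1',\dots,E_{k-1}'$ begin an arm and that $W_a=W_a'$ for $a\leq2k-1$. Then $W_k=W_k'$, so by Lemma \ref{sheets}(e) the next curve of that arm is $E_k'$. Let $k<m$. The functions $\xi,\chi$ form a basis of the units of $U_k$. The three divisors of $P_k\setminus U_k$ have
$$(\nu(\xi),\nu(\chi))=(j,1),\qquad j=k-1,\ k,\ k+1.$$
By Proposition \ref{alg}, the divisor $\{\chi'=0\}$ of $Q_k'$ is a sheet of $V_k$ centred at $W_k$. So Lemma \ref{sheets}(e) gives $\xi=\xi'^{\pm1}$ and $\chi=\chi'\xi'^e$, with $e\in\mathbf Z$. Lemma \ref{disc}(a), with $s,t$ exchanged, shows that $\nu(\xi)\geq0$ for all sheets. Hence $\xi=\xi'$.

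If $\nu(\xi)>0$, then $\nu(\chi)\geq1$. At a node this is the inequality of Lemma \ref{sheets}(d), and elsewhere it holds because the coordinate $\xi/\chi^k$ of $E_k$ has order zero. Applying this to the divisors of $P_k'\setminus U_k$, we get $e\geq0$. By symmetry $e=0$. Thus these divisors also take the values $(j,1)$ on $(\xi,\chi)$. By Lemma \ref{sheets}(d) they are the three divisors of $P_k\setminus U_k$, in the same order. This completes the induction.

\textit{Valence three.} Every morphism from $\C^*$ to $\PP^1$ minus three points is constant. So $U_k=U_k'$ induces an isomorphism $E_k\simeq E_k'$ which respects the nodes. Comparing units, we get $u_1=r\,u_1'^{\pm1}$, where $r$ comes from the base. Lemma \ref{sheets}(d), applied to $B'$, shows that the exponent is $+1$ and that $B'=B$. Now $r$ is a rational section of the quotient of the two normal bundles, which has degree zero. It has no zeros or poles outside the nodes. On a fibre of $P_k'$ over a node we have $\nu(z_0)=1$, hence $\nu(r)=\nu(u_1)\geq0$. So these three orders vanish, and the three fibres are principal by Lemma \ref{sheets}(d).

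\textit{Step 4: the other curves.} Suppose that $E_i$ is not a $(-2)$-curve. Let $\nu$ be the fibre of $P_i'$ over a branch at a crossing. We first show that $\nu$ restricts to a normalized valuation of $\C(C_i)$.

If $C_i^\circ\not\simeq\A^1$, then $\pi_i$ is constant on the fibres of $\pi_i'$ over $C_i'^\circ$, which are affine spaces. So $C_i'^\circ$ dominates $C_i^\circ$ and is not $\A^1$ either. By symmetry $\C(C_i)=\C(C_i')$, and the assertion follows.

Suppose that $C_i^\circ\simeq C_i'^\circ\simeq\A^1$. The set $M_i\cap P_i^\circ=M_i'\cap P_i'^\circ$ is irreducible, and it is birational to both $(C_i)_\infty$ and $(C_i')_\infty$. By Step 1 and (H), we have a morphism $P_i'\to\bar Y_\infty$. Composing it with $(C_i')_\infty\to P_i'$, we see that each prime divisor of $(C_i')_\infty$ gives a dominant map from some $\Spec K[[s,t]]$ to the image of $E_i$ in $\bar Y$. Such a map lifts to the normalization $C_i$. By Step 1 and (H) again, $(C_i')_\infty\dashrightarrow(C_i)_\infty$ is a morphism, and by symmetry it is an isomorphism. So $\pi_i^*\cO(1)$ generates $\mathrm{Pic}\,P_i'=\mathrm{Pic}\,(C_i')_\infty=\mathbf Z$. The coordinate of $C_i^\circ$ therefore has a simple pole along $\nu$, as asserted.

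If the centre of $\nu$ is not special, then $\nu$ is principal. Otherwise, by Step 3, the centre is $W(p)=W(p')$, where $p\in E_k$ and $p'\in E_k'$ are nodes. The fibres of $P_k$ and $P_k'$ over them are the same sheet. By the last paragraph of Section \ref{morphisms}, the residue field of $\nu$ is thus the residue field $K$ of $W(p)$. Write the completed valuation ring as $K[[s]]$, where $s$ is a local parameter on $C_i$. Lemma \ref{node} applies, and $\nu$ is principal. By symmetry, $P_i$ and $P_i'$ have the same divisors. By Step 1 and (H), they are isomorphic.

\textit{Step 5: irreducible $E$.} All sheets are principal by Lemma \ref{sheets}(a),(c), which gives the first assertion. If neither $E$ nor $E'$ is a $(-2)$-curve, we conclude by Step 1 and (H). Suppose that only $E$ is one. We still have a morphism $P\to P'$. There are no multiple points, so $\rho'$ is injective outside $M'$, and the image of $P$ contains all the points of height two of $P'$. As no divisor is contracted, an indeterminacy point of $\pi$ on $P'$ would give one on $P$. So there is none, and (H) applies again. \hfill$\Box$

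\section{The space of arcs of a plane curve germ}

The next lemma will detect the singularities of $E$. Its proof is close in spirit to the Lipschitz characterization of equisingularity by Pham and Teissier \cite{PT}.

\begin{lemma}\label{curves}
The irreducible components of the reduced space of arcs through the origin on a reduced plane curve germ correspond to its branches. An isomorphism between two such $\C$-schemes induces a bijection of branches which preserves the characteristic exponents and the orders of coincidence. So the two germs are equisingular.
\end{lemma}

\textit{Proof:} Parametrize each branch by $f(\tau)=(\tau^n,\psi(\tau))$, with $\ord\psi\geq n$. The arcs on it form a closed set $X$, which is the image of $\A^\infty=\{\tau\in t\C[[t]]\}$. Two such sets meet only at the constant arc.

The element $\tau$ is in the fraction field of the local ring of the branch, and it is integral over that ring. So $\A^\infty\to X$ is birational. Since the rings $K[[s,t]]$ are normal, $\cO(\A^\infty)$ is the intersection of the discrete valuation rings containing $\cO(X)$. Hence the isomorphism lifts to the spaces $\A^\infty$. If the branch is singular, $\tau=0$ is the only $\C$-point at which the tangent map of $\A^\infty\to X$ is not injective. If it is smooth, there is no such point. So either both germs are smooth, or the lifts preserve the origins.

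A formal curve through the origin of $\A^\infty$ is a series $\tau\in st\C[[s,t]]$. For two of them, on branches $f_1,f_2$, put $d(\tau_1,\tau_2)=\ord_s(f_1(\tau_1)-f_2(\tau_2))$. This is the order to which they agree as maps to the space of arcs, so it is preserved. The multiplicity $n$ is the minimum of $d(\tau,0)$.

Let $\epsilon\neq1$ be an $n$-th root of unity and put $b(\epsilon)=\ord_\tau(\psi(\epsilon\tau)-\psi(\tau))$. If $\tau_1,\tau_2$ lie on the same branch, $\ord_s\tau_1=1$ and $\ord_s(\tau_2-\epsilon\tau_1)=k\geq2$, then
$$d(\tau_1,\tau_2)=\min\{n-1+k,\ b(\epsilon)\}.$$
So $b(\epsilon)$ is the maximum of $d$ over the pairs whose tangent vectors are non-zero and have ratio $\epsilon$. The numbers $b(\epsilon)$ are the characteristic exponents.

Finally, consider two distinct branches, of multiplicities $n_1,n_2$. Comparison of their Puiseux series shows that $d(\tau_1,\tau_2)/d(\tau_1,0)$ is at most their order of coincidence. Equality holds for $\tau_1=(st)^{n_2}$ and $\tau_2=\epsilon(st)^{n_1}$, with a suitable root of unity $\epsilon$. \hfill$\Box$

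\section{The proof of the main theorem}

\begin{theorem}\label{main}
Let $(\cS,0)$ and $(\cS',0)$ be normal complex surface singularities and let $h:(\cS,0)_\infty\to(\cS',0)_\infty$ be a homeomorphism. Index the exceptional curves of their minimal resolutions so that $h(V_i)=V_i'$. After conjugating $\cS'$ by an automorphism of $\C$, there is a bijection $E\to E'$ such that:

\textup{(i)} it is induced by isomorphisms between the normalizations of $E_i$ and $E_i'$;

\textup{(ii)} the germs of $E$ and $E'$ at corresponding points are equisingular, through the resulting bijection of branches;

\textup{(iii)} $E_i\cdot E_j=E_i'\cdot E_j'$ for all $i,j\in I$, including $i=j$.
\end{theorem}

\textit{Proof:} The crossings are indexed by the points $W(p)$, and the branches at $p$ by the fibres of the $P_i$ with centre $W(p)$. So Proposition \ref{same} gives compatible bijections between crossings and between branches at crossings.

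(i) Suppose first that $E_i$ and $E_i'$ are $(-2)$-curves. If they carry at least three crossings, the equality $P_i^\circ=P_i'^\circ$ induces the required isomorphism. Otherwise we choose any isomorphism which matches the crossings.

In the other case we have an isomorphism $g:P_i\to P_i'$ over $\cA$. It maps $M_i$ onto $M_i'$. We claim that the composite
$$(C_i)_\infty\longrightarrow P_i\stackrel{g}{\longrightarrow}P_i'\longrightarrow C_i'$$
factors through an isomorphism $\bar g:C_i\to C_i'$. If one of the curves has positive genus, this holds because the fibres of $\pi_i$ and $\pi_i'$ are affine spaces. If both are rational, the composite is given by two sections of $\cO(\pm1)$ without common zero, since $g$ is an isomorphism on Picard groups. The direct image on $\PP^1$ of the structure sheaf of $(\PP^1)_\infty$ has a filtration which starts with $\cO$ and whose other quotients are sums of sheaves $\cO(-2k)$, $k\geq1$. Hence
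\begin{equation}\label{sections}
H^0((\PP^1)_\infty,\cO(n))=H^0(\PP^1,\cO(n))\quad\text{for }n\leq1,
\end{equation}
and the claim follows. The isomorphisms so obtained respect the bijection of branches, so they define a bijection $E\to E'$.

(ii) At a point lying only on $(-2)$-curves there is nothing to prove. Otherwise choose $q\in C_i$ over the given point $p$, with $g$ as above. The set $M_i\cap\pi_i^{-1}(q)$ is the reduced space of arcs of the plane curve germ $(E,p)$. It is mapped by $g$ onto $M_i'\cap\pi_i'^{-1}(\bar g(q))$. Indeed, at a crossing the whole fibres correspond, and elsewhere this set lies in the image of $(C_i)_\infty$. Lemma \ref{curves} shows that $(E,p)$ and $(E',p')$ are equisingular.

It remains to check that, at a crossing, the bijection of branches given by Lemma \ref{curves} is the right one. The isomorphism induced by $g$ between the spaces of arcs of $Y$ through $p$ and of $Y'$ through $p'$ does not depend on $q$. The arcs in the branch $q$ form the fibre over $q$ of the only component of $M_i$ which dominates $C_i$, and $g$ respects this component. This settles the branches which are not $(-2)$-curves, hence all of them unless $p$ is a node.

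Let $p\in E_k$ be a node. Let $\tau,\tau'$ be functions of degree one on $E_k,E_k'$ which vanish at $p,p'$. For suitable local equations $u,u'$ of these curves, the functions $u_1\tau^2$ and $u_1'\tau'^2$ both have as divisor the sum of $B$ and twice the fibre over $p$. So they are proportional. The function $\tau'/\tau$ is regular near that fibre in $P_k'$, and its inverse is regular near it in $P_k$. We have just seen that the two fibres are the same affine space, so $\tau'/\tau$ is constant on it. Hence the hyperplane $\{u_1=0\}$ is preserved. It contains the arcs in $E_k$, but not all those in the other $(-2)$-curve through $p$. This proves (ii).

(iii) By (i) and (ii), the arithmetic genera and the numbers $E_i\cdot E_j$ with $i\neq j$ are preserved. By adjunction it remains to treat $K_Y\cdot E_i$, in the case in which $g$ is defined. Let $f:C_i\to Y$ be the natural map and let $\mathcal N=\ker(f^*\Omega_Y\to\Omega_{C_i})$. If $m_q$ is the multiplicity of the branch $q$, then
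$$\deg\mathcal N=K_Y\cdot E_i-\deg\Omega_{C_i}+\sum\nolimits_q(m_q-1).$$
So it is enough to show that $\deg\mathcal N$ is preserved.

Let $\sigma$ be any section of $\pi_i$ with values in $M_i$, for instance the one given by constant arcs. Let $\mathcal N_\sigma\subset\sigma^*\Omega_{P_i}$ be the saturation of the subsheaf generated by the differentials of the ideal of $M_i$. The levels of the tower filter $\sigma^*\Omega_{P_i}$, with first term $\Omega_{C_i}$ and further quotients $f^*\Omega_Y$. Over the generic point of $C_i$, the set $M_i$ is defined by the coefficients $u_1,u_2,\dots$ of a local equation $u$ of $E_i$. So $\mathcal N_\sigma$ meets the first term trivially, and its graded pieces embed in $\mathcal N$. The piece of level one is equal to $\mathcal N$: it is the conormal bundle, in the total space of $f^*T_Y$, of the line subbundle $\mathcal N^\perp$.

Thus $\deg\mathcal N$ is the largest degree of an invertible subsheaf of $\mathcal N_\sigma$. As $g\sigma\bar g^{-1}$ is a section of $\pi_i'$ with values in $M_i'$, we get $\deg\mathcal N=\deg\mathcal N'$. \hfill$\Box$
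\medskip

The data in the theorem determine the weighted dual graph of the minimal good resolution, and conjugation does not change this graph. By plumbing we obtain:

\begin{corollary}
Two normal complex surface singularities with homeomorphic spaces of arcs have the same oriented topological type.
\end{corollary}

\begin{remark}
\textbf{a)} The converse is false. By \textup{(i)}, two simple elliptic singularities of the same degree, with $j$-invariants $0$ and $1728$, have non-homeomorphic spaces of arcs.

\textbf{b)} If there are no $(-2)$-curves, adjacency can be read directly. By Lemma \ref{sheets}\textup{(a)}, for $i\neq j$ the points of $E_i\cap E_j$ correspond to the points of height one of $\cA$ lying in $V_i\cap V_j$. By Lemma \ref{sheets}\textup{(b)}, this rule fails in general.
\end{remark}

We end by showing that the analytic type cannot be added to the conclusion.

\begin{lemma}\label{closed}
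If $E$ is a smooth irreducible curve of positive genus, then $\rho:P\to\cA$ is closed. So the topological space $\cA$ is obtained from $P$ by collapsing $M$ to a point.
\end{lemma}

\textit{Proof:} As $\rho$ is quasi-compact, it is enough to lift specializations. Let $\beta\in P\setminus M$, and let $R$ be a valuation ring of its residue field centred at a specialization of $\rho(\beta)$. Write $Y$ as the blow-up of an ideal $\mathfrak a$ supported at $0$. For a prime $\mathfrak p$ of $R$, let $n(\mathfrak p)$ be the order of $\mathfrak a$ along the corresponding arc. If $n$ takes the value $\infty$, we localize $R$ at the smallest prime where it does. We must show that $R$ has a centre on $P$.

If $n$ is constant, then $\mathfrak aR[[t]]=(t^n)$ and the assertion is clear. Suppose next that $R$ has rank one. Extend its fraction field to a complete algebraically closed field, with residue field $k$. The arc defines an analytic map from the open Berkovich unit disc \cite{B} to $\cS$, which lifts to $Y$. Each point of the disc has a centre on $E_k$. Its residue field is $k$ or $k(T)$, so this centre is a closed point. Preimages of closed points are open and the disc is connected, so the centre is constant. Functions regular at this centre are then bounded by $1$ on the disc. So their coefficients lie in $R$, as required.

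In general, each set $\{n>l\}$ is defined by a finitely generated, hence principal, ideal of $R$. So each jump of $n$ from a finite value occurs between two consecutive primes. Starting from the zero ideal, apply the two cases above successively to the rings $R_{\mathfrak p}/\mathfrak q$. Either we reach $R$ in finitely many steps, or we get centres on $P$ for a sequence of localizations whose intersection is $R$. In the second case $R$ has a centre too, because $P$ is affine over the complete curve $E$. \hfill$\Box$

\begin{proposition}\label{analytic}
There are infinitely many normal surface singularities with homeomorphic spaces of arcs, no two of which are isomorphic, even after conjugation by an automorphism of $\C$.
\end{proposition}

\textit{Proof:} Over $\bar{\mathbf Q}$, choose a smooth curve $E$ of genus $5$, a point $e\in E$, and a general extension $0\to L\to\Omega\to\Omega_E\to0$ with $L=\cO(e)$. Then $\Omega$ is semistable of slope $9/2$. Indeed, an unstable extension splits over $\Omega_E(-D)$ for some effective $D$ of degree $3$. Such classes form a set of dimension at most $6$ in the $11$-dimensional space $H^1(T_E\otimes L)$.

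We consider thickenings $E^{(n)}$ of $E$ which are locally products with $\Spec\C[u]/(u^{n+1})$, as in Laufer \cite{La}. The extension defines a thickening $E^{(1)}$. Obstructions to extending it lie in second cohomology groups on a curve, so they vanish. Fix an extension $E^{(3)}$ defined over $\bar{\mathbf Q}$. Its extensions $E^{(4)}$ form an affine space under $H^1(\Omega^\vee\otimes L^4)$, of dimension at least $9$ by Riemann--Roch. Their isomorphism classes are the orbits of $\mathrm{Aut}\,E^{(3)}$. As $\deg(T_E\otimes L^k)<0$ for $k\leq3$, this group has dimension at most $h^0(\cO)+h^0(L)+h^0(L^2)\leq6$. So infinitely many classes are defined over $\bar{\mathbf Q}$, and each of them has finitely many conjugates.

Each $E^{(4)}$ is a product over $E\setminus\{e\}$ and over a disc around $e$, with transition functions polynomial in $u$. The same functions glue a smooth analytic surface $Y\supset E$ with $E^2=-1$. By Grauert's theorem \cite{Gr}, $Y$ is the minimal resolution of a normal singularity. This singularity determines $E^{(4)}$, so we obtain infinitely many pairwise non-conjugate germs.

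Let $Y,Y'$ be two of these surfaces. Their common thickening $E^{(3)}$ gives isomorphisms $\cO_{Y,p}/\mathfrak m_p^4\simeq\cO_{Y',p}/\mathfrak m_p^4$, which respect the ideal of $E$ and vary algebraically with $p\in E$. The obstruction to lifting such a family from $\mathfrak m_p^n$ to $\mathfrak m_p^{n+1}$ lies in the $H^1$ of the bundle of homogeneous vector fields of degree $n$ tangent to $E$. This bundle is an extension of $\mathrm{Sym}^{n-1}\Omega$ by $\mathrm{Sym}^n\Omega\otimes T_E$. For $n\geq4$ both are semistable of slope greater than $8=\deg\Omega_E$, so the obstruction vanishes.

Hence the families of formal germs of $(Y,E)$ and $(Y',E)$ at the points of $E$ are isomorphic. Taking arcs, we get $(P,M)\simeq(P',M')$. By Lemma \ref{closed}, the two spaces of arcs are homeomorphic. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{A} M. Artin, \textit{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969).

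\bibitem{B} V. Berkovich, \textit{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem{BPS} F. Bogomolov, A. Pirutka, A. Silberstein, \textit{Families of disjoint divisors on varieties}, Eur. J. Math. \textbf{2} (2016).

\bibitem{CO} B. Castle, R. O'Gorman, \textit{Topological reconstruction theorems over uncountable algebraically closed fields}, arXiv:2607.14472.

\bibitem{EH} D. Evans, E. Hrushovski, \textit{The automorphism group of the combinatorial geometry of an algebraically closed field}, J. London Math. Soc. \textbf{52} (1995).

\bibitem{FD} T. de Fernex, R. Docampo, \textit{Terminal valuations and the Nash problem}, Invent. Math. \textbf{203} (2016).

\bibitem{F} J. Fern\'andez de Bobadilla, \textit{Nash problem for surface singularities is a topological problem}, Adv. Math. \textbf{230} (2012).

\bibitem{FP} J. Fern\'andez de Bobadilla, M. Pe Pereira, \textit{The Nash problem for surfaces}, Ann. of Math. \textbf{176} (2012).

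\bibitem{Gi} J. Gismatullin, \textit{Combinatorial geometries of field extensions}, Bull. London Math. Soc. \textbf{40} (2008); arXiv:0903.1338.

\bibitem{Gr} H. Grauert, \textit{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962).

\bibitem{KLOS} J. Koll\'ar, M. Lieblich, M. Olsson, W. Sawin, \textit{Topological reconstruction theorems for varieties}, arXiv:2003.04847.

\bibitem{K} Y. Koreeda, \textit{On the configuration of the singular fibers of jet schemes of rational double points}, arXiv:2012.08144.

\bibitem{La} H. Laufer, \textit{Taut two-dimensional singularities}, Math. Ann. \textbf{205} (1973).

\bibitem{L} M. Lejeune-Jalabert, \textit{Arcs analytiques et r\'esolution minimale des singularit\'es des surfaces quasi-homog\`enes}, Lecture Notes in Math. \textbf{777}, Springer, 1980.

\bibitem{M} H. Mourtada, \textit{Jet schemes of rational double point singularities}, in: Valuation theory in interaction, Eur. Math. Soc., 2014.

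\bibitem{N} J. F. Nash, \textit{Arc structure of singularities}, Duke Math. J. \textbf{81} (1995).

\bibitem{PT} F. Pham, B. Teissier, \textit{Fractions lipschitziennes d'une alg\`ebre analytique complexe et saturation de Zariski}, preprint, \'Ecole Polytechnique, 1969.

\bibitem{PP} C. Pl\'enat, P. Popescu-Pampu, \textit{A class of non-rational surface singularities with bijective Nash map}, Bull. Soc. Math. France \textbf{134} (2006); arXiv:math/0410145.

\bibitem{R1} A. J. Reguera, \textit{A curve selection lemma in spaces of arcs and the image of the Nash map}, Compos. Math. \textbf{142} (2006); corrigendum, \textbf{157} (2021).

\bibitem{R2} A. J. Reguera, \textit{Towards the singular locus of the space of arcs}, Amer. J. Math. \textbf{131} (2009).

\end{thebibliography}

\end{document}
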